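\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\cl}[1]{\mathsf{#1}}
\newcommand{\PT}{\cl{P}}
\newcommand{\NP}{\cl{NP}}
\newcommand{\SPP}{\cl{SPP}}
\newcommand{\BPP}{\cl{BPP}}
\newcommand{\bo}{\mathsf{b}}
\newcommand{\tp}{\mathsf{t}}
\newcommand{\ov}{\overline}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\IR}{\mathbb{R}}

\begin{document}

\title{Jordan Curves and the Sets They Enclose:\\
The Complexity of Membership and of Shortest Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A region of the plane can be encoded by a test for its points or by a parametrization of its boundary. For polynomial-time computable Jordan curves, Chou and Ko (1995) placed the passage from the second encoding to the first between $\cl{UP}$ and $\#\PT$. We determine its complexity: it is equivalent to solving $\SPP$ problems under a $\cl{coNP}$ promise. Hence all such regions have a probabilistic polynomial-time membership test if and only if $\SPP^{\NP}\subseteq\BPP$. In particular, telling the inside of a single polynomial-time Jordan curve from its outside can be $\NP$-hard under randomized reductions. If the curve can also be printed pixel by pixel in polynomial time, the exact class is $\SPP$. We further close the gap between $\#\PT$ and $\cl{PSPACE}$ left by Chou and Ko (2004) for shortest paths in these regions: they are computable in polynomial time if and only if $\cl{FP}=\#\PT$.
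\end{abstract}

\section{Introduction}

Real complexity theory aims to match the operations of analysis with classes from discrete complexity. Maximization corresponds to $\NP$, integration to $\#\PT$ \cite{Fri84,Ko91}, and Lipschitz initial value problems to $\cl{PSPACE}$ \cite{Kaw10}. For closed sets, the first operations to understand are the translations between different encodings. R\"osnick-Neugebauer \cite{RN18} compares five of them, among them the weak membership representation $\bm\omega$ and the pixel representation $\bm\psi$, and then studies geometric operators with respect to each.

Those five representations all answer questions about points of the ambient space. In geometry and analysis, however, a region is often given by its boundary curve. Chou and Ko \cite{CK95} studied how hard it is to turn such a description into a weak membership test. They showed that $\cl{FP}=\#\PT$ makes this possible in polynomial time for every polynomial-time Jordan curve, and that this conclusion implies $\PT=\cl{UP}$. For finding shortest paths inside the curve they later obtained a $\#\PT$ lower bound and a $\cl{PSPACE}$ upper bound \cite{CK04}. To our knowledge both gaps have remained open. This paper closes them.

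The membership problem may look easy. In a \emph{simple} polygon with exponentially many vertices, an $\NP$ oracle finds the boundary point nearest to the query point, and the orientation there gives the answer. But the polygons that approximate a Jordan curve need not be simple. The complexity of the problem is decided by how much freedom a polygon retains when it is merely close to a simple curve.

\subsection*{Results obtained in this paper}

Section~\ref{sec:model} introduces \emph{guarded gap problems}. These ask for the value of a $\cl{GapP}$ function that is known to be $0$ or $1$ outside some set in $\NP$. We prove that they reduce to membership problems of polynomial-time Jordan curves, and conversely (Theorem~\ref{thm:main}). Corollary~\ref{cor:classes} restates this in terms of classes of languages, and Theorem~\ref{thm:path} treats shortest paths.

\begin{center}
\begin{tabular}{lll}
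\hline
Problem & Previous bounds & Polynomial time for all curves iff\\
\hline
membership & $\cl{UP}$, $\#\PT$ & all guarded gap problems are in $\PT$\\
membership, probabilistic & & $\SPP^{\NP}\subseteq\BPP$\\
filling a $\bm\psi$-computable curve & & $\PT=\SPP$\\
shortest paths & $\#\PT$, $\cl{PSPACE}$ & $\cl{FP}=\#\PT$\\
\hline
\end{tabular}
\end{center}

The main work is the lower bound for membership. It needs a curve that winds $g(x)$ times around a test point when $x$ lies outside a given $\NP$ set, and that is still simple when $x$ lies inside, where $g(x)$ is arbitrary. No single evaluation of the curve has the time to find out which case holds.

\subsection*{Preliminaries, nomenclature}

Distances in $\IR^2$ refer to the maximum norm $\|\cdot\|$, and lengths of paths are Euclidean. A \emph{path} is a continuous map $[0,1]\to\IR^2$. We write $\alpha\beta$ for concatenation, $\ov\alpha$ for reversal, and $\|\alpha-\beta\|$ for the uniform distance. Let $[N]=\{0,\dots,N-1\}$. Precision parameters are given in unary.

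A binary string $x$ of length $m$ and value $i$ is assigned the interval
\[
 I_x=1-2^{-m}+2^{-2m-1}\cdot[i,i+1].
\]
These intervals tile $[0,1)$.

Suppose a closed polygon avoids a point $z=(z_1,z_2)$. Its winding number around $z$ is a sum over its edges. An edge contributes $+1$ if it passes above $z$ from $\{X>z_1\}$ to $\{X\le z_1\}$, it contributes $-1$ if it does so in the opposite direction, and $0$ otherwise.

\section{Model, representations and complexity}\label{sec:model}

\subsection{Curves and sets}

We use the model of \cite{Ko91,RN18}. A path $f$ is \emph{polynomial-time computable} if it has a polynomial modulus of continuity and $f(s)$ can be approximated up to $2^{-k}$ in time polynomial in $k$ and the length of the rational number $s$. A family $(f_x)$ indexed by strings is \emph{uniformly polynomial-time} if one algorithm achieves this, with time and modulus polynomial in $|x|$ as well.

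A \emph{Jordan curve} is a closed path $f$ that is injective on $[0,1)$. We denote its trace by $C_f$, and the union of $C_f$ with its inside by $S_f$.

\begin{defi}[membership, pixels]\leavevmode
\begin{enumerate}
\item The \emph{membership problem} of $f$ asks, for a dyadic point $z$ and $n\in\mathbb N$ with $\dist(z,C_f)\ge2^{-n}$, whether $z\in S_f$. We call $S_f$ \emph{recognizable} if this problem is solvable in polynomial time.
\item A closed set $S$ is \emph{$\bm\psi$-computable} if a polynomial-time algorithm on input $(z,n)$ answers $1$ when $\dist(z,S)<2^{-n}$ and $0$ when $\dist(z,S)>2^{-n+1}$.
\end{enumerate}
\end{defi}

Up to shifting $n$ by one, the first notion is the recognizability of \cite{CK95} and the polynomial-time $\bm\omega$-computability of \cite{RN18}. If $S_f$ is $\bm\psi$-computable, then it is recognizable.

\subsection{Counting classes}

A function belongs to $\cl{GapP}$ if it has the form $g(x)=\sum_{i\in[N]}\epsilon(x,i)$, where $N=2^{\ell(|x|)}$ for a polynomial $\ell$ and $\epsilon(x,i)\in\{-1,0,1\}$ is computable in polynomial time. The class $\SPP$ consists of the languages whose characteristic function is in $\cl{GapP}$ \cite{FFK94}. It satisfies $\cl{UP}\subseteq\SPP\subseteq\oplus\PT$ and contains graph isomorphism \cite{AK06}. Allowing $\epsilon$ an oracle for satisfiability gives $\SPP^{\NP}$.

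\begin{defi}[guarded gap problems]
A \emph{guarded gap problem} is a pair $(g,A)$ with $g\in\cl{GapP}$ and $A\in\NP$ such that $g(x)\in\{0,1\}$ for all $x\notin A$. An algorithm \emph{solves} it if it outputs $g(x)$ for all $x\notin A$. We call $A$ the \emph{guard}.
\end{defi}

The case $A=\emptyset$ is $\SPP$. Another example is \emph{unambiguous satisfiability}, in which $g$ counts satisfying assignments and $A$ consists of the formulas that have at least two.

\begin{fact}[\cite{VV86}]\label{fact:vv}
There is a probabilistic polynomial-time transformation of formulas that preserves unsatisfiability, and that turns a satisfiable formula into a uniquely satisfiable one with inverse polynomial probability.
\end{fact}

So a polynomial-time solution of unambiguous satisfiability gives $\NP=\cl{RP}$, and a bounded-error one gives $\NP\subseteq\BPP$.

\subsection{A few historical remarks}

Computing membership from winding numbers is the approach of \cite{CK95}. The drawings of Section~\ref{sec:drawings} are a form of the weakly simple walks of \cite{CDPP09,CEX15}. Our spirals are a special case of Sieklucki's observation that self-maps of a plane circle of degree $0$ or $\pm1$ can be approximated by embeddings \cite{Sie69}. Brazas, Conner, Fabel and Kent \cite{BCFK24} make two homotopic paths coincide by inserting excursions at all scales. Section~\ref{sec:collapse} is related in spirit, but must also avoid crossings and be locally computable. Postponing an expensive step until the precision pays for it is a standard device, cf.\ \cite{Ko91,Ko95}. The shortest path algorithm uses the sleeve of \cite{LP84} and a discrete form of the min--max description of a taut string, cf.\ \cite{Pes12}.

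Other computational forms of the Jordan curve theorem concern its proof complexity \cite{NC12} and the search for a crossing of two curves \cite{ADD16,HMR26}. These are different problems from ours.

\section{From curves to sets: the membership problem}

\begin{thm}[complexity of membership]\label{thm:main}\leavevmode
\begin{enumerate}
\item For every polynomial-time Jordan curve $f$ there is a guarded gap problem $(g,A)$ with the following property. Whenever $\dist(z,C_f)\ge2^{-n}$, we have $(z,n)\notin A$, and $g(z,n)=1$ if and only if $z\in S_f$.
\item For every guarded gap problem $(g,A)$ there is a polynomial-time Jordan curve $f$ with the following property. Let $z_x$ be the center of $I_x\times I_x$. Then for all $x\notin A$,
\[
 \dist(z_x,C_f)\ge2^{-2|x|-3}\qquad\text{and}\qquad z_x\in S_f\iff g(x)=1 .
\]
If $A=\emptyset$, then $f$ can be chosen so that $C_f$ is $\bm\psi$-computable.
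\end{enumerate}
\end{thm}

\begin{cor}\label{cor:classes}
Let $f$ range over the polynomial-time Jordan curves.
\begin{enumerate}
\item All $S_f$ are recognizable if and only if every guarded gap problem is solvable in polynomial time. This holds if $\PT=\NP=\SPP$, and it implies $\PT=\SPP$ and $\NP=\cl{RP}$.
\item All membership problems are solvable in bounded-error probabilistic polynomial time if and only if $\SPP^{\NP}\subseteq\BPP$.
\item $S_f$ is $\bm\psi$-computable whenever $C_f$ is, if and only if $\PT=\SPP$.
\end{enumerate}
\end{cor}

Under the usual derandomization hypothesis $\PT=\cl{RP}$, the condition in the first item is therefore exactly $\PT=\NP=\SPP$. We prove the upper bound right away. The lower bound occupies Sections~\ref{sec:drawings} to~\ref{sec:assembly}, and the corollary is derived in Section~\ref{sec:consequences}.

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
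Let $\mu$ be a polynomial modulus of $f$ and put $M=2^{\mu(n+4)}$. Let $v_i$ be the computed $2^{-n-4}$-approximation of $f(i/M)$, with $v_M=v_0$. The polygon $P$ that interpolates these points satisfies $\|P-f\|\le2^{-n-3}$, and every point of $C_f$ is within $2^{-n-3}$ of some $v_i$.

Let $A$ consist of the pairs $(z,n)$ with $\|z-v_i\|\le2^{-n-1}$ for some $i$. Let $g(z,n)$ be the sum of the edge contributions of $P$ with respect to $z$, multiplied by the orientation $\pm1$ of $f$. Then $A\in\NP$ and $g\in\cl{GapP}$.

If $(z,n)\notin A$, then $\dist(z,C_f)>2^{-n-3}$. The linear homotopy from $P$ to $f$ thus avoids $z$. Hence $g(z,n)$ is $1$ for $z\in S_f$ and $0$ otherwise. Finally, $\dist(z,C_f)\ge2^{-n}$ implies $(z,n)\notin A$.
\end{proof}

For the lower bound we build, for each $x$, a path $\Gamma_x$ across the unit square. It is easy to evaluate and overlaps itself heavily, but it never needs to cross itself. We then pull its strands apart by an amount so small that the work required becomes affordable before it becomes visible.

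\subsection{Grid paths and their drawings}\label{sec:drawings}

Let $Q=[0,1]^2$, $p=(0,0)$ and $q=(1,1)$. The maps
\[
 \lambda(X,Y)=(Y/2,\,X),\qquad \rho(X,Y)=((1+Y)/2,\,X)
\]
send $Q$ onto its left and right half. For a path $\gamma$ write $\gamma^L=\lambda\circ\gamma$ and $\gamma^R=\rho\circ\gamma$.

Let $G_j$ be the rectangular grid on $Q$ with horizontal mesh $2^{-\lceil j/2\rceil}$ and vertical mesh $2^{-\lfloor j/2\rfloor}$. Then $G_{j+1}=\lambda(G_j)\cup\rho(G_j)$. The \emph{cell} of a grid point is the open rectangle centered at it whose side lengths are the two meshes.

\begin{defi}[drawings]
A \emph{grid path} in $G_j$ traverses finitely many edges of $G_j$, each completely and at constant speed, and may pause at grid points. Its \emph{itinerary} is the sequence $v_0,\dots,v_M$ of grid points it visits, pauses ignored.

An injective polygonal path \emph{follows} the grid path if it visits the cells of $v_0,\dots,v_M$ in this order and no others. Here we require that it begins and ends inside cells, avoids their corners, and meets their sides in finitely many points, crossing at each.

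A \emph{drawing} of a grid path from $p$ to $q$ is an injective polygonal path from $p$ to $q$ that follows it and lies in the interior of $Q$ apart from its ends.
\end{defi}

A small perturbation of the inner vertices turns a drawing into a drawing. So they may be taken rational.

\emph{Convention.} Until parametrizations are fixed in Lemma~\ref{lem:gamma}, an equation between grid paths means that their itineraries agree.

A grid path \emph{retraces} one with itinerary $v_0,\dots,v_M$ if its own itinerary is $v_{u_0},\dots,v_{u_k}$, where $u_0=0$, $u_k=M$, $0\le u_i\le M$ and $|u_{i+1}-u_i|=1$.

\begin{lem}[retracing]\label{lem:retrace}
If $\tau$ has a drawing and $\gamma$ retraces $\tau$, then $\gamma$ has a drawing.
\end{lem}

\begin{proof}
Thicken the drawing of $\tau$ to a thin ribbon that tapers to $p$ and $q$. The sides of the cells cut it into $M+1$ consecutive pieces. Identify the ribbon, by a piecewise linear homeomorphism, with the convex hull of $[\frac12,M+\frac12]\times[0,1]$ and the two points $p=(0,\frac12)$ and $q=(M+1,\frac12)$. Do this so that the cuts lie on the lines $X=1,\dots,M$.

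Now join $p$, the points $(u_i+\frac12,\,i/k)$ for $i=0,\dots,k$, and $q$ by segments. The second coordinate increases strictly along the middle part, so this path is injective. It visits the pieces $u_0,\dots,u_k$ in order.
\end{proof}

\begin{lem}[hairs]\label{lem:hair}
Let $\alpha$ be a drawing of $\gamma$. Let $\eta$ and $\theta$ be grid paths starting at $p$ and $q$, either of which may be absent. Suppose that they are followed by injective polygonal paths, called hairs, which start at $p$ and $q$ and otherwise lie in the interior of $Q$ and avoid $\alpha$ and each other. Then $\eta\ov\eta\,\gamma\,\theta\ov\theta$ has a drawing.
\end{lem}

\begin{proof}
Leave $p$ along the side of the first hair that faces away from $\alpha$. Go around its tip, return along its other side, and join $\alpha$ inside the cell of $p$. Do the same in reverse at $q$. If the detours stay close enough to the hairs, the result is injective and visits the required cells.
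\end{proof}

Let $\bo$ be the path $p\to(1,0)\to q$ and $\tp$ the path $p\to(0,1)\to q$. Both are grid paths in every $G_j$.

\begin{lem}[spirals]\label{lem:spiral}
If $a\ge1$ and $a-r\in\{0,1\}$, then $(\tp\ov\bo)^a(\bo\ov\tp)^r\,\bo$ has a drawing in every $G_j$.
\end{lem}

\begin{proof}
For $r=a$ the path is $\eta\ov\eta\,\bo$ with $\eta=(\tp\ov\bo)^a$. Follow $\eta$ by a hair that starts at $p$ and spirals along $\partial Q$ at a small, strictly increasing distance from it. Draw $\bo$ between $\partial Q$ and the first turn of the spiral, and apply Lemma~\ref{lem:hair}.

For $r=a-1$ the path is $\tp\,\theta\ov\theta$ with $\theta=\ov\bo(\tp\ov\bo)^{a-1}$. The same argument applies with a spiral starting at $q$.
\end{proof}

\subsection{Collapsing a square when a witness exists}\label{sec:collapse}

We now define variants of $\bo$ and $\tp$ that depend on a finite set $S\subseteq\mathbb N$ of witnesses. For $S=\emptyset$ they are $\bo$ and $\tp$. For $S\ne\emptyset$ they both retrace one and the same path, so that the region between them disappears.

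Each witness will insert loops of its own. Only the loops of the largest witness should sweep out area. The others are made harmless by the same construction on a smaller scale, applied to the witnesses above them.

Let $\sigma$ be the segment from $p$ to $(\frac12,0)$ and $\nu$ the segment from $(\frac12,1)$ to $q$. Let $\kappa$ be the path $p\to(\frac12,0)\to(\frac12,1)\to q$. Since $\lambda$ and $\rho$ exchange the coordinates,
\begin{equation}\label{eq:split}
 \bo=\sigma\,\tp^R,\qquad \tp=\bo^L\nu,\qquad \kappa=\tp^L\nu=\sigma\,\bo^R .
\end{equation}
Define \emph{tracks} $\tau_j$ from $p$ to $q$ in $G_j$ by $\tau_0=\bo$ and
\begin{equation}\label{eq:track}
 \tau_{j+1}=\eta_j\ov{\eta_j}\;\kappa\;\theta_j\ov{\theta_j},
 \qquad\text{where}\quad
 \eta_j=\bo^L\,\ov{\tau_j}^{\,L},\quad \theta_j=\ov\tp^{\,R}\,\tau_j^R .
\end{equation}

\begin{lem}\label{lem:track}
Every $\tau_j$ has a drawing.
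\end{lem}

\begin{proof}
For $j=0$ take $p\to(\frac34,\frac14)\to q$. Let $\alpha$ be a drawing of $\tau_j$. Run along $\bo^L$, which lies on the boundary of the left half. Continue backwards along $\alpha^L$, which lies in its interior, and stop just before reaching $p$. This path is injective and follows $\eta_j$.

Shrink it slightly towards the center of the left half, and join $p$ to its new starting point by a segment. The result is a hair for $\eta_j$ that lies in the open left half apart from $p$. In the same way we get a hair for $\theta_j$ in the right half.

For small $\varepsilon>0$, the path $p\to(\frac12,\varepsilon)\to(\frac12,1-\varepsilon)\to q$ is a drawing of $\kappa$ that meets the hairs only in $p$ and $q$. Lemma~\ref{lem:hair} applies.
\end{proof}

For $w\in S$ let $S_w=\{v\in S\mid v>w\}$. For $|S|\le j$ we define grid paths $B_j(S)$ and $T_j(S)$ from $p$ to $q$ in $G_j$. Put $B_0(\emptyset)=\bo$, $T_0(\emptyset)=\tp$ and
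\begin{align}
 T_{j+1}(S)&=\bo^L\cdot\prod_{w\in S}^{\uparrow}\Big(\ov{\tau_j}\,\tau_j\,\ov{B_j(S_w)}\,T_j(S_w)\Big)^{L}\cdot\nu\cdot\prod_{w\in S}\theta_j\ov{\theta_j},\label{eq:T}\\
 B_{j+1}(S)&=\prod_{w\in S}\eta_j\ov{\eta_j}\cdot\sigma\cdot\prod_{w\in S}^{\downarrow}\Big(B_j(S_w)\,\ov{T_j(S_w)}\,\tau_j\,\ov{\tau_j}\Big)^{R}\cdot\tp^R.\label{eq:B}
\end{align}
The arrows indicate increasing and decreasing order of $w$. Every factor of every product is a loop. The recursion is well defined because $|S_w|<|S|$.

\begin{lem}[collapse]\label{lem:collapse}
We have $B_j(\emptyset)=\bo$ and $T_j(\emptyset)=\tp$. If $1\le|S|\le j$, then $B_j(S)$ and $T_j(S)$ both retrace $\tau_j$.
\end{lem}

\begin{proof}
The first claim is \eqref{eq:split}. We prove the second by induction, passing from $j$ to $j+1$. Let $m=|S|\ge1$.

If $w\in S$ is not the largest element, then $B_j(S_w)$ and $T_j(S_w)$ retrace $\tau_j$. So the factor of $w$ in the first product of \eqref{eq:T} is a closed walk along $\ov{\tau_j}^{\,L}$, based at its beginning. Let $\Lambda$ be the concatenation of these $m-1$ factors. The factor of the largest element comes last and equals $(\ov{\tau_j}\,\tau_j\,\ov\bo\,\tp)^L$. Using $\ov{\eta_j}=\tau_j^L\ov\bo^{\,L}$ and $\kappa=\tp^L\nu$, we get
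\[
 T_{j+1}(S)=\big(\bo^L\,\Lambda\,\ov{\tau_j}^{\,L}\big)\;\ov{\eta_j}\;\kappa\;(\theta_j\ov{\theta_j})^m .
\]
The first bracket retraces $\eta_j$. The first $m-1$ copies of $\theta_j\ov{\theta_j}$ are closed walks along $\theta_j$, based at its beginning. Hence the whole path retraces $\tau_{j+1}$.

In the second product of \eqref{eq:B} the largest element comes first and contributes $(\bo\,\ov\tp\,\tau_j\,\ov{\tau_j})^R$. The remaining factors form a closed walk $\Lambda'$ along $\ov{\tau_j}^{\,R}$, based at its end. Using $\kappa=\sigma\,\bo^R$, we get
\[
 B_{j+1}(S)=(\eta_j\ov{\eta_j})^m\;\kappa\;\theta_j\;\big(\ov{\tau_j}^{\,R}\,\Lambda'\,\tp^R\big).
\]
The last bracket retraces $\ov{\theta_j}$, and the first $m-1$ copies of $\eta_j\ov{\eta_j}$ are closed walks along $\eta_j$. So this path retraces $\tau_{j+1}$ as well.
\end{proof}

\subsection{Encoding a guarded gap problem}

Fix a guarded gap problem $(g,A)$. After padding, there is one polynomial $\ell$ such that, with $N=2^{\ell(|x|)}$,
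\[
 g(x)=\sum_{i\in[N]}\epsilon(x,i),\qquad x\in A\iff W_x\neq\emptyset .
\]
Here $W_x\subseteq[N]$, and ``$w\in W_x$'' is decidable in polynomial time. By adding two terms that cancel, we may assume that $\epsilon(x,i)=1$ for some $i$. With $B=B_N(W_x)$ and $T=T_N(W_x)$, define the following grid path in $G_N$:
\begin{equation}\label{eq:gamma}
 \Gamma_x=\prod_{i:\ \epsilon(x,i)=1}T\ov B\;\cdot\prod_{i:\ \epsilon(x,i)=-1}B\ov T\;\cdot\;B .
\end{equation}

\begin{lem}\label{lem:gamma}\leavevmode
\begin{enumerate}
\item $\Gamma_x$ has a drawing for every $x$.
\item If $x\notin A$, then the trace of $\Gamma_x$ is $\partial Q$. Within $\partial Q$ and with fixed ends, $\Gamma_x$ is homotopic to $\tp$ if $g(x)=1$, and to $\bo$ if $g(x)=0$.
\item The paths $\Gamma_x$ can be parametrized to form a uniformly polynomial-time family, with rational breakpoints whose complete list is computable from $x$.
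\end{enumerate}
\end{lem}

\begin{proof}
If $x\in A$, then $B$ and $T$ retrace $\tau_N$ by Lemma~\ref{lem:collapse}. So does $\Gamma_x$, whatever the value of $g(x)$. It has a drawing by Lemmas~\ref{lem:track} and~\ref{lem:retrace}.

If $x\notin A$, then $\Gamma_x=(\tp\ov\bo)^a(\bo\ov\tp)^r\bo$ with $a\ge1$ and $a-r=g(x)\in\{0,1\}$. Lemma~\ref{lem:spiral} gives a drawing, and cancellation gives (2).

Concerning (3): read each product in \eqref{eq:T}, \eqref{eq:B} and \eqref{eq:gamma} as ranging over all of $[N]$, with constant paths in place of the absent factors. Then each of the paths $\Gamma_x$, $\tau_j$, $B_j(S)$, $T_j(S)$ is a concatenation of at most $K=16N$ \emph{atoms}. An atom is a constant path, a straight segment, or a possibly reversed copy of some $\tau_j$, $B_j(S)$ or $T_j(S)$. Except in \eqref{eq:gamma}, the copies are taken under $\lambda$ or $\rho$. Pad with constant atoms to exactly $K$, and give each atom a time slot of length $1/K$. This fixes the parametrization recursively, and unfolding the recursion lists the breakpoints.

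Every set $S$ that occurs has the form $\{w\in W_x\mid w>w_0\}$, and $j\le N$. So each of these paths has a description of polynomial length. The atom in a given slot is found in polynomial time, by at most one test ``$w\in W_x$'' or one evaluation of $\epsilon$.

Descend $d$ levels from $\Gamma_x$, to a time slot of length $K^{-d}$. A copy reached at level $d$ has been subjected to $d-1$ of the maps $\lambda,\rho$. It therefore lies in a rectangle of diameter at most $2^{1-d/2}$. A segment lies in the rectangle of its parent, and each further level divides it into $K$ equal parts. Hence the image of every slot of level $d$ has diameter at most $2^{2-d/2}$.

Descending $2k+6$ levels thus evaluates $\Gamma_x$ up to $2^{-k}$ in polynomial time. Moreover, $|s-s'|\le K^{-2k-6}$ implies $\|\Gamma_x(s)-\Gamma_x(s')\|\le2^{-k}$.
\end{proof}

\subsection{Making the curve simple}\label{sec:assembly}

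\begin{lem}[delayed separation]\label{lem:delay}
There is a uniformly polynomial-time family of injective paths $\Gamma'_x$ from $p$ to $q$, lying in the interior of $Q$ apart from their ends, such that $\|\Gamma'_x-\Gamma_x\|\le\frac14$.
\end{lem}

\begin{proof}
Consider the following algorithm on input $x$. It writes down the itinerary $v_0,\dots,v_M$ of $\Gamma_x$ and the time intervals $[a_i,b_i]$ during which the edges $v_{i-1}v_i$ are traversed. It then enumerates rational polygonal paths until it finds a drawing of $\Gamma_x$. It halts by Lemma~\ref{lem:gamma}. Let $D\ge2$ be its running time and put $\delta=2^{-D}$.

\emph{Construction.}
Cut the drawing at the sides of the cells. Contract each piece by the factor $\delta$ about the center of its cell. Every cut point now has two images. They lie on a line parallel to the grid edge between the two centers, and we join them by a segment.

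The contracted closed cells are pairwise disjoint. The joining segments run through the pairwise disjoint corridors between neighboring contracted cells. Within one corridor they are parallel and distinct. So the new path is injective. By convexity of $Q$ it stays in the interior, apart from its ends $p$ and $q$.

Put $\zeta=\frac\delta3\min_i(b_i-a_i)$. Traverse the $i$-th joining segment linearly during $[a_i+\zeta,b_i-\zeta]$. Traverse the contracted pieces during the remaining intervals, giving equal time to the edges of each piece. This defines $\Gamma'_x$.

On each remaining interval, both $\Gamma_x$ and $\Gamma'_x$ are within $\delta/2$ of the same grid point. On the other intervals both are linear. Hence $\|\Gamma'_x-\Gamma_x\|\le\delta$.

\emph{Complexity.}
Once the algorithm has halted, an exact description of $\Gamma'_x$ can be computed in time polynomial in $D$. In particular, $\Gamma'_x$ has a Lipschitz constant $2^{\mathrm{poly}(D)}$.

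Given a precision $k$, run the algorithm for $k+2$ steps. If it halts, then $D\le k+2$. We use the exact description, and the Lipschitz constant gives a modulus polynomial in $k$. If it does not halt, then $\delta<2^{-k-2}$. In that case the approximations and the modulus of $\Gamma_x$ for precision $k+1$ serve for $\Gamma'_x$ at precision $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
The squares $Q_x=I_x\times I_x$ form a chain along the diagonal from $p$ towards $q$. Define a path $F$ on each $I_x$ as the copy of $\Gamma'_x$ scaled into $Q_x$, and set $F(1)=q$. It is injective. For $s\ge1-2^{-k}$ the point $F(s)$ is within $2^{-k}$ of $q$, so only strings with $|x|\le k$ matter at precision $k$. By Lemma~\ref{lem:delay}, $F$ is polynomial-time computable. It meets $\partial Q$ only in $p$ and $q$. Hence $f=F\,\ov\bo$ is a polynomial-time Jordan curve.

Let $x\notin A$. By Lemmas~\ref{lem:gamma}(2) and~\ref{lem:delay}, $\Gamma'_x$ stays at distance at least $\frac14$ from the center of $Q$. The rest of $f$ avoids the interior of $Q_x$. This gives $\dist(z_x,C_f)\ge2^{-2|x|-3}$.

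Without passing over $z_x$, we can deform $f$ to the diagonal in all other squares. In $Q_x$ we can deform it to the copy of $\tp$ if $g(x)=1$, and to the copy of $\bo$ if $g(x)=0$. Since $f$ returns below the diagonal, it has nonzero winding number around $z_x$ exactly in the first case.

Finally let $A=\emptyset$, and consider a pixel query $(z,k)$. Replace the curve by the diagonal in all squares of side at most $2^{-k-2}$. These diagonals form one segment. Only a bounded number of the larger squares come within $2^{-k+2}$ of $z$. For each of them, run the algorithm of Lemma~\ref{lem:delay} for $k+2$ steps. Use the exact polygon if it halts, and $\partial Q_x$ otherwise. Together with $\ov\bo$, we obtain polynomially many segments that approximate $C_f$ near $z$ up to $2^{-k-2}$. Answer $1$ if one of them is within $\frac32\,2^{-k}$ of $z$, and $0$ otherwise.
\end{proof}

\subsection{Consequences for complexity classes}\label{sec:consequences}

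\begin{proof}[Proof of Corollary~\ref{cor:classes}]
By Theorem~\ref{thm:main}, membership problems and guarded gap problems reduce to each other in deterministic polynomial time. For a guarded gap problem $(g,A)$, the language $\{x\notin A\mid g(x)=1\}$ belongs to $\SPP^{\NP}$ and solves it.

Concerning (1): if $\PT=\NP=\SPP$, then $\SPP^{\NP}=\PT$. For the stated consequences, take $A=\emptyset$, and apply Fact~\ref{fact:vv} to unambiguous satisfiability.

Concerning (2): the ``if'' part follows from the language above. Conversely, assume that every guarded gap problem has a bounded-error solution. Fact~\ref{fact:vv} gives $\NP\subseteq\BPP$. Let $L\in\SPP^{\NP}$, with oracle queries of length at most $m=m(|x|)$.

Call a circuit $E$ \emph{faulty} if there is a satisfiable formula $\varphi$ of length at most $m$ such that $E(\varphi)$ does not satisfy $\varphi$. The pairs $(x,E)$ with $E$ faulty form a set $A\in\NP$. Let $g(x,E)$ be the sum defining $L$, with each query $\varphi$ answered by whether $E(\varphi)$ satisfies $\varphi$. Then $g\in\cl{GapP}$, and outside $A$ it equals the characteristic function of $L$. So $(g,A)$ is a guarded gap problem.

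Since $\NP\subseteq\BPP$, satisfying assignments can be found in probabilistic polynomial time with error $2^{-m-6}$. Fixing the coins at random yields, by a union bound, a non-faulty circuit with probability at least $9/10$. Running the solver for $(g,A)$ on $(x,E)$, with its error reduced, shows $L\in\BPP$.

Concerning (3): the ``only if'' part is the case $A=\emptyset$ of Theorem~\ref{thm:main}(2). Conversely, let $\phi$ be a pixel algorithm for $C_f$, and take $g$ from Theorem~\ref{thm:main}(1). If $\phi(z,n)=0$, then $\dist(z,C_f)\ge2^{-n}$, so $g(z,n)$ indicates whether $z\in S_f$. Thus $\phi+(1-\phi)g$ is a $\cl{GapP}$ function with values in $\{0,1\}$, and it gives correct pixel answers for $S_f$. If $\PT=\SPP$, it is computable in polynomial time.
\end{proof}

\begin{rem}
The parity of $g$ also solves a guarded gap problem, so $\PT=\oplus\PT$ makes all $S_f$ recognizable. This argument relativizes, and there is an oracle with $\PT=\oplus\PT$ and $\NP=\cl{EXP}$ \cite{BBF98}. Hence no relativizing proof can strengthen $\NP=\cl{RP}$ in Corollary~\ref{cor:classes}(1) to $\PT=\NP$.
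\end{rem}

\section{Shortest paths}

Let $y,z$ be dyadic points in $S_f$. Denote by $L_n(y,z)$ the infimum of the lengths of paths from $y$ to $z$ that keep distance at least $2^{-n}$ from $C_f$. We fix the following form of the problem studied in \cite{CK04}.

\begin{defi}
$S_f$ has \emph{polynomial-time shortest paths} if to every $(y,z,n)$ with $L_n(y,z)<\infty$ one can assign a polygonal path from $y$ to $z$ in $S_f$ such that:
\begin{enumerate}
\item its length is at most $L_n(y,z)+2^{-n}$;
\item its number of vertices, its $i$-th vertex for $i$ given in binary, and a $2^{-n}$-approximation of its length are computable in polynomial time from $(y,z,n)$ and $i$.
\end{enumerate}
\end{defi}

\begin{thm}[complexity of shortest paths]\label{thm:path}
$S_f$ has polynomial-time shortest paths for every polynomial-time Jordan curve $f$ if and only if $\cl{FP}=\#\PT$.
\end{thm}

The new direction is ``if''. It avoids any search through the region: winding numbers identify and sort the passages that a path has to use, and the following formula gives the best position within each.

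\begin{lem}[taut string]\label{lem:taut}
Let $s_0<\dots<s_k$ and $a_i\le b_i$, with $a_0=b_0$ and $a_k=b_k$. Let $u$ minimize
\[
 \sum_{i=1}^k\sqrt{(s_i-s_{i-1})^2+(u_i-u_{i-1})^2}\qquad\text{subject to } a_i\le u_i\le b_i .
\]
For $l\le r$, let $V_{l,r}$ be the least concave function on $[s_l,s_r]$ that lies above $(s_l,b_l)$, $(s_r,b_r)$ and all $(s_j,a_j)$ with $l<j<r$. Then
\[
 u_i=\min_{l\le i\le r}V_{l,r}(s_i).
\]
\end{lem}

\begin{proof}
View $u$ as a piecewise linear function with knots $s_j$. Varying $u_j$ alone shows that $u$ is concave at $s_j$ if $u_j<b_j$, and convex at $s_j$ if $u_j>a_j$.

Suppose that $u-V_{l,r}$ has a positive maximum. Its leftmost maximizer is a knot $s_j$ with $l<j<r$, and $u_j>a_j$. So $u-V_{l,r}$ is convex at $s_j$, which is impossible at a leftmost interior maximizer. Hence $u\le V_{l,r}$ for all $l,r$.

Now choose $l\le i\le r$ nearest to $i$ with $u_l=b_l$ and $u_r=b_r$. Then $u$ is concave on $[s_l,s_r]$ and lies above the listed points. So $u\ge V_{l,r}$ there.
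\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:path}]
\emph{If.}
Assume $\cl{FP}=\#\PT$, so that $\PT=\NP$ as well. Then polynomial-time computability is preserved under summing dyadic numbers, quantifying, searching, and taking minima or maxima of rationals, all over strings of polynomial length. We nest these operations a constant number of times.

\emph{Discretization.}
Take a square grid of mesh $h=2^{-n-4}$. Shift it by a dyadic amount so that no vertical grid line contains $y$ or $z$. Sample and round $f$ to get grid points $v_0,\dots,v_M=v_0$ with $\|f(s)-v_i\|\le h$ whenever $|s-i/M|\le1/M$. Let $O$ be the union of the closed squares of radius $2h$ about the $v_i$.

The set $O$ is a union of pixels. It contains $C_f$ and the polygon $v_0\cdots v_M$, and it lies within $3h$ of $C_f$. Let $U$ be the component of $\IR^2\setminus O$ that contains $y$. Then $\ov U\subseteq S_f$, and $U$ contains every path admitted in the definition of $L_n(y,z)$.

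A \emph{gate} is a bounded component of a vertical grid line minus $O$. The gates in $U$ cut it into open rectangles of width $h$. Each such gate joins two of them, so the rectangles and gates of $U$ form a finite connected graph.

\emph{Finding and sorting the gates.}
Let $c$ be any gate. Its ends lie in the squares about some $v_i$ and $v_j$, where we take the least possible indices. Close $c$ to a loop using the segments to $v_i$ and $v_j$ and the part of the polygon between them. Apart from $c$, this loop lies in $O$.

Its winding number $w_c$ is a sum over edges, hence computable in polynomial time. It is locally constant outside $O\cup c$ and jumps by $\pm1$ across $c$. Consequently no cycle of the graph passes through $c$, so the graph is a tree. Moreover, $c$ lies on the tree path from $y$ to $z$ if and only if $w_c(y)\ne w_c(z)$. For gates outside $U$ this test fails, as it should, because their loops avoid $U$.

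For distinct gates $c,c'$ on the tree path, $c$ precedes $c'$ if and only if $w_c$ takes different values at $y$ and at the midpoint of $c'$. Counting gives the rank of each gate, and searching gives the gate of each rank. We thus have polynomial-time access to the ordered list $c_1,\dots,c_{k-1}$. Put $c_0=\{y\}$ and $c_k=\{z\}$, and write $\ov{c_i}=\{X_i\}\times[a_i,b_i]$.

\emph{Optimization.}
Consecutive members of the list lie in a common closed rectangle contained in $\ov U$. So every choice of $u_i\in[a_i,b_i]$ gives a polygonal path through the points $(X_i,u_i)$ that stays in $S_f$. Every path from $y$ to $z$ in $U$ meets $c_1,\dots,c_{k-1}$ in this order. Hence the shortest of these polygonal paths has length at most $L_n(y,z)$.

Choose a power of two $\varepsilon\le2^{-n}/k$ with polynomially many bits, and set
\[
 s_i=\sum_{j=1}^{i}\big(|X_j-X_{j-1}|+\varepsilon\big).
\]
The objective of Lemma~\ref{lem:taut} exceeds the length of the path through the $(X_i,u_i)$ by an amount in $[0,2^{-n}]$. Its minimizer therefore gives a path of length at most $L_n(y,z)+2^{-n}$.

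The value $V_{l,r}(s_i)$ is a maximum, over pairs of the listed points, of linear interpolations. These are rationals of polynomial length. By Lemma~\ref{lem:taut}, each $u_i$ is computable exactly in polynomial time. The length is obtained by summing $k$ square roots, each approximated up to $2^{-n}/k$.

\medskip
\emph{Only if.}
This direction is due to \cite{CK04}. We include a proof for our formulation. Let $x\mapsto|W_x|$ be in $\#\PT$, where $W_x\subseteq[N]$, $N=2^{\ell(m)}$, $m=|x|$, and $\ell$ is non-decreasing.

Divide $I_x$ into $N$ parts of length $e=2^{-2m-1}/N$. Let $H\colon[-1,1]\to\IR$ have a tent with slopes $\pm\frac43$ over the $w$-th part for each $w\in W_x$, and vanish elsewhere. Put $r(m)=2\ell(m)+2m+8$. Let $\beta(1-2^{-m})=2^{-r(m)}$ for all $m$, interpolate linearly, set $\beta(1)=0$, and extend $\beta$ constantly to $[-1,0]$. The region
\[
 S=\{(X,Y)\mid -1\le X\le1,\ |Y-H(X)|\le\beta(X)\}
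\]
is bounded by a polynomial-time Jordan curve.

Let $y,z$ be the ends of $I_x\times\{0\}$ and put $n=r(m+2)+2$. The graph of $H$ over $I_x$ keeps distance at least $2^{-n}$ from $\partial S$. Its length is $\Lambda=|I_x|+\frac23e\,|W_x|$, so $L_n(y,z)\le\Lambda$.

On the other hand, a path in $S$ from $y$ to $z$ crosses, in order, the $2N+1$ vertical lines through the ends and midpoints of the parts. It does so within $2^{-r(m)}$ of the graph. So its length is at least $\Lambda-4N2^{-r(m)}=\Lambda-e/32$. Since $2^{-n}\le e/128$, the computed length is within less than $e/3$ of $\Lambda$. This determines $|W_x|$.
\end{proof}

\section{Future research}

The curves of Theorem~\ref{thm:main}(2) come extremely close to themselves, and our construction provides no polynomial modulus of unicity. It therefore does not settle the membership problem for curves that have such a modulus, which are studied in \cite{KY07}. For the same reason it does not affect the gap between $\cl{UP}$ and $\NP$ for function inversion \cite{Ko91,RN18}, which remains open. It would also be interesting to know whether the guard is needed for rectifiable curves, or whether their membership problem is captured by $\SPP$ alone.

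\end{document}
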